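\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\begin{document}

\title{Cosmic magnetised sources of arbitrary strength: a universal ceiling and the self-suppression of strong fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Cosmic magnetised sources of arbitrary strength}
\institute{}
\maketitle

\begin{abstract}
We study a Bianchi I universe containing a frozen magnetic field, photons, neutrinos, cold matter and electron--positron pairs with their full Landau-level equation of state. Numerical work has found a near FLRW evolution for fields that obey observational bounds. We prove that, starting from zero shear, this regime is reached for strong fields as well. After $N$ e-folds the magnetic fraction of the critical density lies below an explicit ceiling, close to $1/(8N)$, that is uniform in the initial field. If $r_i$ is the initial ratio of magnetic to radiation energy, the surviving ratio obeys $1/r\simeq 1/r_i+8N+2^{16/3}r_i$, with explicit two-sided bounds. The first two terms are Zel'dovich's weak-field law. The third shows that a strong field suppresses itself: the stronger it starts, the weaker it ends. We also show that the near FLRW state survives neutrino decoupling, and we prove late time isotropisation with collisionless particles for general Bianchi I data, without the smallness assumptions of earlier theorems.
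\end{abstract}

\section{Introduction}

Galaxies and clusters are magnetised, and part of their field may be a relic of the early Universe \cite{GR,DN}. To compare such a relic with observations one must know how it evolves through the radiation era. The usual weak field approximation places it on a Friedmann--Lema\^itre--Robertson--Walker (FLRW) background, where flux conservation gives $B\propto a^{-2}$. A field coherent beyond the horizon, however, makes the expansion anisotropic, and this changes its own dilution. The simplest geometry that accounts for this is the Bianchi I model \cite{Rosen,Thorne,Jacobs} (see \cite{Casadio,Chen} for recent work).

Delgado Gaspar, P\'erez Mart\'inez, Piccinelli and Sussman \cite{DPPS} coupled this geometry to the fluid mixture of the leptonic era, including the quantum statistics of magnetised pairs. Integrating numerically from zero initial shear, they found a near FLRW evolution for fields within observational bounds. For a few stronger fields they saw the magnetic energy decay much faster than in an FLRW model. Analytic results are available for simpler sources:
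\begin{itemize}
\item For a radiation fluid and small anisotropy, Zel'dovich \cite{Zel} and Barrow \cite{Barrow} showed that the ratio $r$ of magnetic to radiation energy obeys $1/r\simeq1/r_i+8N$ after $N$ e-folds. It therefore eventually forgets its initial value $r_i$.
\item For a fluid with a linear equation of state, Collins \cite{Collins} and LeBlanc \cite{LeBlanc} found the asymptotic states by dynamical systems methods (see also \cite{CH}). These results concern $N\to\infty$ for fixed data, whereas the radiation era is finite.
\item Adamek, Durrer, Fenu and Vonlanthen \cite{ADFV} showed, at linear order, that free streaming neutrinos cancel the anisotropic stress of the field.
\item Lee and Nungesser \cite{LN} proved isotropisation for a magnetic field with massive collisionless particles, assuming small data. For massless particles and no field, isotropisation is known under reflection symmetry \cite{HU} or for small data \cite{LNT}.
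\end{itemize}

In the present article we treat the mixture of \cite{DPPS} analytically, without assuming that the field or the anisotropy is small. Theorem \ref{T1} bounds the magnetic density parameter by
\begin{equation}\label{intro1}
\Omega\le\Big[r_i^{-1}+(1-\epsilon)\big(8N-15+16e^{-N/2}\big)\Big]^{-1},\qquad N\ge0,
\end{equation}
where $\epsilon$ measures the magnetisation and is about $0.01$ for the data of \cite{DPPS}. It also bounds the shear and the expansion rate. Our main result, Theorem \ref{T2}, determines the field that survives:
\begin{equation}\label{intro2}
B\simeq\frac{B_i}{a^2}\Big(1+8Nr_i+2^{16/3}r_i^2\Big)^{-1/2}.
\end{equation}
To our knowledge the inequality (\ref{intro1}), the last term in (\ref{intro2}) and the error bounds uniform in $r_i$ are new. Theorems \ref{T3} and \ref{T4} continue the evolution past neutrino decoupling. They give a non-linear form of the cancellation in \cite{ADFV} and remove the smallness assumptions from the isotropisation statements of \cite{LN,LNT}.

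Sections \ref{eqs} and \ref{sources} present the field equations and the sources, which are combined into a first order system in Sec.~\ref{system}. The main results are proved in Sec.~\ref{results}. Section \ref{late} treats later times and Sec.~\ref{concl} gives our conclusions. Two lemmas are proved in the appendices.

\section{Field equations for the magnetised Bianchi I model}\label{eqs}

We set $8\pi G=c=\hbar=k_B=1$ and use Heaviside--Lorentz units, so that $e^2=4\pi\alpha$ and $\rho_B=B^2/2$. The field points along $z$, and $P_\parallel$, $P_\perp$ are the total pressures along and across it. As in \cite{DPPS}, the shear vanishes at the initial time $t_i$, so that the field is the only cause of anisotropy. The difference between the two transverse expansion rates is proportional to $a^{-3}$ and therefore stays zero. Hence
\begin{equation}
ds^2=-dt^2+a^2\left[e^{2\beta}(dx^2+dy^2)+e^{-4\beta}dz^2\right],
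\end{equation}
with $a(t_i)=1$ and $\beta(t_i)=0$. Let $N=\ln a$ and $H=\dot a/a>0$, and let a prime denote $d/dN$. Put $\Sigma=\beta'$, so that the shear scalar is $\sigma^2=3H^2\Sigma^2$. With $p=(2P_\perp+P_\parallel)/3$, Einstein's equations are
\begin{equation}\label{einstein}
3H^2=\sigma^2+\rho,\qquad \dot H=-\sigma^2-\frac{\rho+p}{2},\qquad
\frac{d}{dt}(3a^3H\Sigma)=a^3(P_\perp-P_\parallel).
\end{equation}
Conservation of energy and of magnetic flux give
\begin{equation}\label{cons}
\rho'=-3(\rho+p)-2\Sigma(P_\perp-P_\parallel),\qquad B=B_i\,a^{-2}e^{-2\beta},\quad B_i>0 .
\end{equation}

\section{The magnetised fluid mixture}\label{sources}

Photons, neutrinos and pairs share a temperature $T$ and have zero chemical potential. Baryons and dark matter contribute a density $\rho_c\propto a^{-3}$, and $\Lambda\ge0$. The free energy density of the plasma and the field is
\begin{equation}\label{free}
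\mathcal F=\rho_B-c_0T^4+\mathcal F_{\rm vac}
-\frac{eBT}{2\pi^2}\sum_{l\ge0}(2-\delta_{l0})\int_{-\infty}^{\infty}\!dp_z\,\ln\big(1+e^{-E_l/T}\big).
\end{equation}
Here $c_0T^4$ is the pressure of photons and neutrinos, $E_l^2=p_z^2+m^2+2eBl$, and $m$ is the electron mass. The renormalised vacuum term is \cite{Schwinger}
\begin{equation}\label{vac}
\mathcal F_{\rm vac}=\frac1{8\pi^2}\int_0^\infty\frac{du}{u^3}\,e^{-m^2u}\Big(\xi\coth \xi-1-\frac{\xi^2}3\Big),\qquad \xi=eBu .
\end{equation}
The entropy density $s=-\partial_T\mathcal F$ is that of a sum of ideal gases, so it increases strictly from $0$ to $\infty$ with $T$. With the inverse permeability $h=B^{-1}\partial_B\mathcal F$, the equations of state are
\begin{equation}\label{eos}
\rho=\mathcal F+Ts+\rho_c+\Lambda,\qquad P_\parallel=-\mathcal F-\Lambda,\qquad P_\perp-P_\parallel=2h\rho_B .
\end{equation}
Since $d\rho=T\,ds+hB\,dB+d\rho_c$, the energy equation in (\ref{cons}) is equivalent to $s\propto a^{-3}$.

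The pairs are known to act as a running coupling at large $T$ or $B$ \cite{EPS}. We need this fact in the form of inequalities valid for all $T$ and $B$. Let $p_0(T)=-\mathcal F(T,0)$ and $\kappa=2\alpha/(3\pi)\approx1.55\times10^{-3}$.

\begin{lemma}\label{L1}
We have $\mathcal F=-p_0(T)+(1-\psi)\rho_B$, where
\begin{equation}\label{psi}
\psi\ge0,\qquad \partial_T\psi\ge0,\qquad \partial_B\psi\ge0,\qquad (T\partial_T+2B\partial_B)\psi\le\kappa .
\end{equation}
If $T\le\ell m$ and $eB\le\ell^2m^2$ with $\ell\ge1$, then
\begin{equation}\label{eps}
0\le\psi\le 1-h\le\epsilon:=\kappa\,(1.2+\ln\ell).
\end{equation}
\end{lemma}

The proof is in Appendix \ref{appA}. We write $h_0=1-\epsilon$. A bar denotes the unmagnetised state with the same $s$ and $\rho_c$, and $\Theta=\rho-3p$.

\begin{lemma}\label{L2}
If $\bar T\le\ell m$ and $eB\le\ell^2m^2$, then $T\le\bar T$ and
\begin{equation}\label{matter}
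h_0\le h\le1,\qquad h_0\rho_B\le\rho-\bar\rho\le\rho_B,\qquad 0\le\Theta\le\bar\Theta+\kappa\rho_B .
\end{equation}
Moreover $1-T/\bar T\le\kappa\rho_B/(\bar Ts)$ whenever the right-hand side is at most $0.4$.
\end{lemma}

\begin{proof}
From $s=\partial_Tp_0+\rho_B\,\partial_T\psi\ge\partial_Tp_0$ we get $T\le\bar T$. So (\ref{eps}) holds along the whole path from zero field to $B$ at fixed $s$ and $\rho_c$. Integrating $d\rho=hB\,dB$ along this path bounds $\rho-\bar\rho$. From (\ref{eos}),
\[
\Theta=4m^2\!\int\!\frac{d^3k}{(2\pi)^3}\frac{1}{E\,(e^{E/T}+1)}+\rho_c+4\Lambda+\rho_B(T\partial_T+2B\partial_B)\psi ,
\]
where $E^2=k^2+m^2$. The first term increases with $T$, so (\ref{psi}) gives the bounds on $\Theta$.

Finally, put $\tau=T/\bar T$. For ideal gases at zero chemical potential $T^{-3}\partial_Tp_0$ is non-decreasing, so $\partial_Tp_0(T)\le s\tau^3$. With (\ref{psi}) this gives $\tau(1-\tau^3)\le\kappa\rho_B/(\bar Ts)$. The left-hand side exceeds $0.4$ at $\tau=0.6$, so $\tau>0.6$ by continuity along the same path. In that range $\tau(1-\tau^3)\ge1-\tau$. \qed
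\end{proof}

We fix $\ell$ so that $\bar T_i\le\ell m$ and $eB_i\le\ell^2m^2$, and we assume throughout that $\epsilon\le0.1$. This keeps the one-loop theory away from its Landau pole. It allows $\ell$ up to $10^{27}$, so it includes every field with $\sqrt{eB_i}$ below the Planck mass. For the strong field data of \cite{DPPS}, $T_i=200m$ and $eB_i=2T_i^2$, we may take $\epsilon=0.011$.

The proofs of Theorems \ref{T1} and \ref{T2} use the magnetised equation of state only through (\ref{matter}). They therefore also cover a Maxwell field with a pure radiation fluid, for which $\kappa=\epsilon=\Theta=0$ and $B_i$ is unrestricted. We call this the \emph{ideal case}.

\section{The first order system and its FLRW limit}\label{system}

The barred quantities, as functions of $N$, describe the FLRW model with the same entropy and matter content. Its expansion rate is given by $3\bar H^2=\bar\rho$. Define
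\begin{equation}
\Omega=\frac{\rho_B}{3H^2},\quad \delta=\frac{\Theta}{6H^2},\quad
r=\frac{a^4\rho_B}{\bar\rho_i},\quad M=\frac{3a^4H^2}{\bar\rho_i},\quad g=\frac{a^4\bar\rho}{\bar\rho_i}.
\end{equation}
Thus $r=M\Omega=r_ie^{-4\beta}$ is the comoving magnetic energy, which the weak field approximation holds constant. Since $g'/g=\bar\Theta/\bar\rho\ge0$, the function $g$ is non-decreasing and $g\ge1$. In the ideal case $g=1$. For the actual mixture $g-1$ is below one per cent down to $\bar T=1$ MeV.

Equations (\ref{einstein}) give $H'/H=-2-\Sigma^2+\delta$, and hence
\begin{align}
\Sigma'&=2h\Omega-(1-\Sigma^2+\delta)\Sigma,\label{S}\\
\Omega'&=-(4\Sigma-2\Sigma^2+2\delta)\,\Omega,\label{O}\\
M'&=2(\delta-\Sigma^2)M .\label{M}
\end{align}
The initial values satisfy $\Sigma_i=0$ and $1+h_0r_i\le M_i\le1+r_i$.

The matter variables are smooth functions of $(N,\beta)$. Using the constraint, (\ref{S}) becomes a second order equation for $\beta$:
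\[
\Sigma'=(1-\Sigma^2)\left[\frac{2h\rho_B}{\rho}-\Big(1+\frac{\Theta}{2\rho}\Big)\Sigma\right].
\]
While $\Sigma\ge0$ we have $B\le B_i$ and $\bar T\le\bar T_i$, so (\ref{matter}) holds. The bracket is then bounded, because $\bar\Theta\le4\bar\rho$, and it is positive at $\Sigma=0$. So $\Sigma$ can neither return to $0$ nor reach $1$. The solution exists for all $N\ge0$, and satisfies $0\le\Sigma<1$, $\delta\ge0$ and (\ref{matter}).

\section{Evolution for arbitrary field strength}\label{results}

In this section $C$ and the constants implied by $O(\cdot)$ are absolute: they depend neither on $N$ nor on the initial data. Define
\begin{gather}
\varphi(N)=N-2+2e^{-N/2},\qquad
\omega(N)=\frac1{r_i^{-1}+h_0(1+8\varphi)},\label{omega}\\
I(N)=\int_0^N\omega(n)\,dn,\qquad \zeta(N)=\sqrt{r_i}\,(1+N)^{1/7}e^{-N}.
\end{gather}

\subsection{Kinematics and thermodynamics}

We measure the departure from the FLRW model by $X=(\sigma^2+\rho_B)/\bar\rho$.

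\begin{theorem}\label{T1}
For every $r_i>0$ and $N\ge0$,
\begin{equation}\label{ceiling}
\Omega\le\omega(N),\qquad 0\le \frac{H^2}{\bar H^2}-1\le X,
\end{equation}
and
\begin{equation}\label{XS}
X\le C\Big(\frac1{1+N}+\zeta^2\Big),\qquad \Sigma\le C\Big(\frac1{1+N}+\zeta\Big).
\end{equation}
In addition, $X\le r_i$ and $\Sigma\le2r_i\sqrt{1+r_i}$.
\end{theorem}

\begin{proof}
Let $Z=1/\Omega$. Equations (\ref{S}) and (\ref{O}) give the identity
\begin{equation}\label{mono}
\big[(1+4\Sigma)Z\big]'=8h+Z\left[\Sigma^2(14-4\Sigma)+\delta\,(2+4\Sigma)\right].
\end{equation}
The right-hand side is at least $8h_0$. By (\ref{O}) we also have $Z'\ge2\Sigma Z$. Therefore
\[
Z+2Z'\ge(1+4\Sigma)Z\ge Z_i+8h_0N .
\]
Since $\varphi+2\varphi'=N$ and $\varphi(0)=0$, integration gives $Z\ge Z_i+8h_0\varphi$. With $Z_i=M_i/r_i\ge r_i^{-1}+h_0$ this proves $\Omega\le\omega$. The bounds on $H^2/\bar H^2=M/g$ follow from the constraint and (\ref{matter}).

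Next, (\ref{S}), (\ref{M}) and $r'=-4\Sigma r$ give
\begin{equation}\label{energy}
(\Sigma\sqrt M)'=(2h\Omega-\Sigma)\sqrt M,\qquad
(M\Sigma^2+r)'=-2M\Sigma^2-4(1-h)\Sigma r .
\end{equation}
Since $X=(M\Sigma^2+r)/g$ and $g'\ge0$,
\[
X'\le-2M\Sigma^2/g=-2X+2\Omega M/g\le-2X+2\omega(1+X).
\]
The first inequality shows that $X\le X_i=r_i$. The last one integrates to
\begin{equation}\label{Xint}
X\le r_ie^{-2N+2I(N)}+2\int_0^N\omega(n)\,e^{-2(N-n)+2I(N)-2I(n)}\,dn .
\end{equation}
Because $8h_0>7$, we have $\omega\le\frac17(1+N)^{-1}+C(1+N)^{-2}$, and so
\[
I(N)-I(n)\le C+\frac17\ln\frac{1+N}{1+n}.
\]
Inserting this in (\ref{Xint}) and using $(1+N)/(1+n)\le1+N-n$ proves the bound on $X$ in (\ref{XS}).

Finally, let $D=\Sigma\sqrt{M/g}\ge\Sigma$. By (\ref{energy}), $D'\le-D+2\omega\sqrt{1+X}$, so
\[
\Sigma\le2\int_0^Ne^{-(N-n)}\,\omega(n)\sqrt{1+X(n)}\,dn .
\]
The two bounds on $\Sigma$ follow from $\omega\sqrt{1+X}\le C(1+\zeta(n))/(1+n)$ and from $\omega,X\le r_i$. \qed
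\end{proof}

For $r_i\ll1$ the theorem proves the near FLRW evolution found numerically in \cite{DPPS}. For large $r_i$ it shows that the same regime sets in after about $\frac12\ln r_i$ e-folds. This delay cannot be shortened, since (\ref{M}) gives $H^2/\bar H^2\ge h_0r_ie^{-2N}/g$. The temperature is controlled too: Lemma \ref{L2} gives $0\le1-T/\bar T\le\kappa X\bar\rho/(\bar Ts)$ once this bound is at most $0.4$, and $\bar\rho/(\bar Ts)\approx3/4$ in the radiation era.

\subsection{The magnetic field}

The ceiling does not say how much field is left. To determine this, let
\begin{equation}\label{Phi}
K=2^{16/3},\qquad
\Phi(\Sigma)=\frac{(1+\Sigma)^3}{1-\Sigma}\left[\Big(\frac{4-2\Sigma}{1+\Sigma}\Big)^{8/3}-1\right],\qquad Q=-\frac{d\Phi}{d\Sigma}.
\end{equation}

\begin{lemma}\label{L3}
The function $\Phi$ is smooth on $[0,1]$ and decreases from $\Phi(0)=K-1$ to $\Phi(1)=32$. With $A=(1-\Sigma^2)(2-\Sigma)$,
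\begin{equation}\label{Phieq}
AQ+2\Sigma^2\Phi=8(1+\Sigma)^3,\qquad 4\le Q\le4+14\Sigma .
\end{equation}
\end{lemma}

The proof is in Appendix \ref{appB}. Now define
\begin{equation}\label{JL}
J=\frac{M^2(1+\Sigma)^4}{r}+M\Phi(\Sigma),\qquad L=\frac1{r_i}+8N+Kr_i .
\end{equation}
The function $\Phi$ is chosen so that $J$ is conserved in a universe that contains only a Maxwell field. Near the FLRW model, $J$ reduces to $1/r$ at leading order. It thus carries the initial data across the strongly anisotropic stage.

\begin{theorem}\label{T2}
For every $r_i>0$ and $N\ge0$,
\begin{equation}\label{two}
(1-5\epsilon)(L+K+1)\;\le\; J\;\le\;\frac{g^{7/2}e^{5\kappa I/2}}{1-2\epsilon}\Big(L+K+1+7\ln\frac{r_i}{r}\Big).
\end{equation}
Consequently there is an absolute constant $\eta_0>0$ such that
\begin{equation}\label{law}
\frac1r=\Big(\frac1{r_i}+8N+2^{16/3}r_i\Big)\big(1+O(\eta)\big)
\end{equation}
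whenever
\[
\eta:=\frac{\ln(2+N)}{1+N}+\zeta+\epsilon+\kappa\ln(2+N)+(g-1)\le\eta_0 .
\]
In the ideal case the last three terms of $\eta$ vanish and both prefactors in (\ref{two}) equal one.
\end{theorem}

\begin{proof}
\emph{Step 1: the derivative of $J$.} Let $W=M(1+\Sigma)^4/\Omega$ be the first term of $J$. By (\ref{S})--(\ref{M}),
\[
\frac{W'}W=4\delta+4\Sigma(1-\Sigma)+\frac{4\Sigma'}{1+\Sigma}=\frac{8h\Omega+4\delta}{1+\Sigma},
\]
that is,
\begin{equation}\label{W}
W'=8hM(1+\Sigma)^3+\frac{4\delta W}{1+\Sigma}\ge8h_0M(1+\Sigma)^3 .
\end{equation}
Let $\lambda=M(1-\Sigma^2)-hr=a^4(\rho-h\rho_B)/\bar\rho_i$. By (\ref{matter}), $|\lambda-g|\le\epsilon r$. Equation (\ref{S}) can be written $\Sigma'=A-2\lambda/M-\delta\Sigma$, so (\ref{M}) and (\ref{Phieq}) give
\[
(M\Phi)'=-8M(1+\Sigma)^3+2Q\lambda+\delta M(2\Phi+\Sigma Q).
\]
Adding (\ref{W}), we obtain
\begin{equation}\label{Jp}
J'=2Q\lambda-8(1-h)M(1+\Sigma)^3+\delta\Big[\frac{4W}{1+\Sigma}+M(2\Phi+\Sigma Q)\Big].
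\end{equation}
In the ideal case this is simply $J'=2Q$.

\emph{Step 2: the corrections.} Since $Q\le18$ and $\Phi\ge32$, the last term of (\ref{Jp}) lies between $0$ and $4\delta J$. We have $r\le M/h_0$ by (\ref{matter}), and $2Q\le10(1+\Sigma)^3$ by (\ref{Phieq}). So (\ref{W}) gives
\[
2Q\,|\lambda-g|\le\frac{5\epsilon}{4h_0^2}\,W',\qquad 0\le8(1-h)M(1+\Sigma)^3\le\frac{\epsilon}{h_0}\,W' .
\]
Using $h_0\ge0.9$ and $g\ge1$, we conclude that
\begin{equation}\label{Jineq}
8-3\epsilon W'\le J'\le g\,(8+28\Sigma)+2\epsilon W'+4\delta J .
\end{equation}

\emph{Step 3: integration.} Initially $J_i=M_i^2/r_i+(K-1)M_i$, with $h_0(1+r_i)\le M_i\le1+r_i$. Hence $h_0^2J_*\le J_i\le J_*$, where $J_*=r_i^{-1}+Kr_i+K+1$. Since $0\le W\le J$, the lower bound in (\ref{Jineq}) integrates to
\[
(1+3\epsilon)J\ge J_i+8N\ge h_0^2\,(L+K+1).
\]
This proves the first half of (\ref{two}), as $(1-\epsilon)^2\ge(1+3\epsilon)(1-5\epsilon)$.

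For the second half let $\tilde J=J-2\epsilon W$, so that $\tilde J\ge(1-2\epsilon)J\ge\frac45J$. Then $\tilde J'\le g(8+28\beta')+5\delta\tilde J$. Because $g$ is non-decreasing, Gr\"onwall's inequality gives
\[
\tilde J\le g\,(J_*+8N+28\beta)\exp\Big(5\int_0^N\delta\,dn\Big).
\]
Here $28\beta=7\ln(r_i/r)$. By (\ref{matter}), $2\delta\le g'/g+\kappa\Omega$, so Theorem \ref{T1} gives $2\int_0^N\delta\,dn\le\ln g+\kappa I$. This proves (\ref{two}).

\emph{Step 4: the asymptotic form.} Suppose $\eta$ is small. Theorem \ref{T1} gives $M=1+O(\eta)$ and $\Sigma=O(\eta)$, so $J=r^{-1}(1+O(\eta))+O(1)$. Both prefactors in (\ref{two}) are $1+O(\eta)$, because $I\le C\ln(2+N)$. Also $L\ge2\sqrt K+8N\ge8(1+N)$, so $1/L$ and $(\ln L)/L$ are $O(\eta)$. Put $y=1/(rL)$. Since $r_i\le L$ we have $r_i/r\le L^2y$, and (\ref{two}) yields
\[
1-O(\eta)\le y\le\big(1+O(\eta)\big)\Big(1+\frac{14\ln L+7\ln y}{L}\Big).
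\]
Using $\ln y\le y$, the last term can be absorbed into the middle member. Hence $y=1+O(\eta)$. \qed
\end{proof}

\subsection{Comparison with the weak field approximation}

Where (\ref{law}) applies there are three regimes:
\begin{itemize}
\item If $r_i\ll1/(8N)$, then $r\simeq r_i$ and the FLRW scaling $B\propto a^{-2}$ holds.
\item If $1/(8N)\ll r_i\ll8N/K$, then $r\simeq1/(8N)$. This is the attractor of \cite{Zel,Barrow}.
\item If $r_i\gg8N/K$, then $r\simeq1/(Kr_i)$. At fixed $\bar\rho_i$ the surviving field is \emph{inversely} proportional to $B_i$, and the weak-field law overestimates $r$ by the large factor $Kr_i/(8N)$.
\end{itemize}
In the ideal case, (\ref{ceiling}) together with (\ref{law}) at $r_i=1$ shows that
\begin{equation}
\lim_{N\to\infty}\,8N\sup_{r_i>0}\Omega(N)=1 ,
\end{equation}
so the constant in the ceiling is optimal.

The third regime has a simple interpretation. A dominant field first converts its energy into shear, following Rosen's solution \cite{Rosen}. A Kasner stage with $\Sigma\approx1$ follows, in which $\sigma^2\propto a^{-6}$ and $\rho_B\propto a^{-8}$. Radiation takes over after about $\frac12\ln r_i$ e-folds, by which time $r$ has fallen by a factor of order $r_i^2$. This accounts for the fast decay seen in \cite{DPPS}. Their field $eB_i=2T_i^2$ has $r_i\approx6$, so $Kr_i\approx240$, whereas $8N\approx37$ at $1$ MeV.

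The ceiling also bears on nucleosynthesis. Between $\bar T=100$ MeV and $1$ MeV, entropy conservation gives $N\ge\ln100$. Then (\ref{ceiling}) yields
\begin{equation}
\Omega<0.048\qquad\text{at }\bar T=1\ \text{MeV}
\end{equation}
for every admissible initial field, provided the neutrinos are treated as coupled, as in \cite{DPPS}. The limit of $1.5\,\mu$G on the present field \cite{KK}, scaled back as $a^{-2}$, corresponds to $\Omega\approx0.13$ at that temperature. In this model, therefore, that limit on the magnetic energy holds automatically. What nucleosynthesis can still exclude is the shear left by a very strong field, which is the term $\zeta$ in (\ref{XS}).

\section{Neutrino decoupling and late time evolution}\label{late}

After decoupling the neutrinos have anisotropic stresses of their own. We use Misner's idea of treating the energy of collisionless particles as a potential for the anisotropy \cite{Misner}.

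\subsection{Decoupling}

From a time $t_d$ on, we remove the neutrinos from $c_0T^4$ and describe them by a massless distribution $f(t,q)$, where $q_j$ are the covariant momenta. We take $f$ isotropic at $t_d$ and assume the relaxation equation
\begin{equation}\label{bgk}
\partial_tf=-\Gamma(t)f+S .
\end{equation}
The rate $\Gamma\ge0$ is an arbitrary continuous function. The source $S\ge0$ is isotropic in the physical momentum and injects energy at a finite, continuous rate, and total energy is conserved. We assume that the remaining plasma stays in the range of (\ref{eps}). Let $\mu_d$ be the value of $a^4\rho_\nu/\bar\rho_i$ at $t_d$.

\begin{theorem}\label{T3}
For any such $\Gamma$ and $S$, and $t\ge t_d$,
\begin{equation}\label{persist}
\frac{a^4(\sigma^2+\rho_B)}{\bar\rho_i}\le \mathcal E_*:=g_dX_d\Big(\frac a{a_d}\Big)^{3\epsilon^2}.
\end{equation}
If $\Gamma=S=0$, then also $|\ln(r/r_d)|\le5\sqrt{\mathcal E_*/\mu_d}$.
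\end{theorem}

\begin{proof}
Consider particles that are isotropic at time $t_1$ and then stream freely. Their comoving energy at time $t$ is its initial value times $R(b)$, where $b=\beta(t)-\beta(t_1)$ and
\[
R(b)=\int_0^1\sqrt{e^{-2b}(1-c^2)+e^{4b}c^2}\;dc\ \ge\ \frac{2e^{-b}+e^{2b}}3\ \ge\ 1+\frac34b^2 .
\]
The first inequality is concavity of the square root. The second holds because $(2e^{-b}+4e^{2b})/3\ge4^{1/3}>3/2$. Differentiating the integrand shows that the comoving value of $P_\perp-P_\parallel$ for these particles is their initial energy times $-\frac12\,dR/db$.

By (\ref{bgk}), $f$ is a superposition of such populations. Let $d\mu(t_1)\ge0$ be their initial comoving energies in units of $\bar\rho_i$, including the atom $\mu_d$ at $t_d$, and put
\[
V=\int_{[t_d,t]}e^{-\int_{t_1}^t\Gamma}\,\big[R(\beta(t)-\beta(t_1))-1\big]\,d\mu(t_1)\ \ge0 .
\]
As $R(0)=1$, we have $V'=-\Gamma V/H-2\Sigma a^4(P_\perp^\nu-P_\parallel^\nu)/\bar\rho_i$. The last term cancels the term that the neutrino stress adds to the second equation in (\ref{energy}). So $\mathcal E=M\Sigma^2+r+V$ obeys, for either sign of $\Sigma$,
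\[
\mathcal E'\le-2M\Sigma^2+4\epsilon|\Sigma|r\le2\epsilon^2r^2/M\le3\epsilon^2\mathcal E .
\]
Here $r/M\le1/h_0$, since $\rho\ge(1-\psi)\rho_B$. As $\mathcal E(t_d)=g_dX_d$, we get $\mathcal E\le\mathcal E_*$, which implies (\ref{persist}). If $\Gamma=S=0$, then $\frac34\mu_d(\beta-\beta_d)^2\le V\le\mathcal E_*$, and $|\ln(r/r_d)|=4|\beta-\beta_d|$ gives the last claim. \qed
\end{proof}

For $\epsilon=0.011$ and $a/a_d\le10^{10}$, the last factor in (\ref{persist}) is below $1.01$. So the bound on $X$ reached at decoupling controls the shear and the field up to the present. For sudden decoupling with $X_d$ small, (\ref{law}) evaluated at $t_d$ also gives the later comoving field, with an additional relative error of order $\sqrt{X_d}$.

\subsection{Late time evolution for general initial data}

Once the pairs have annihilated we describe the field by Maxwell's theory, and we can drop all restrictions on the shear. Let the spatial metric be $a^2\gamma_{jk}$, with $\det\gamma=1$ and $\gamma$ not necessarily diagonal. The sources are a field with constant fluxes $b^j$, comoving radiation and dust, and finitely many species of neutral collisionless particles. Their distributions $f_n(q)\ge0$ are time independent, satisfy $\int(1+|q|)f_n\,d^3q<\infty$, and carry zero total momentum. Writing $\Lambda\ge0$ separately, the density is
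\[
\rho=\frac{c_r}{a^4}+\frac{c_d}{a^3}+\frac{\gamma_{jk}b^jb^k}{2a^4}
+\sum_n\frac1{a^3}\int f_n\sqrt{m_n^2+a^{-2}\gamma^{jk}q_jq_k}\;d^3q ,
\]
with $c_r,c_d\ge0$. Let $\boldsymbol\sigma$ and $\Pi$ be the mixed shear and anisotropic stress tensors, $\sigma^2=\frac12\operatorname{tr}\boldsymbol\sigma^2$ and $\Sigma=\sigma/(\sqrt3H)\ge0$. Einstein's equations are
\begin{equation}\label{gen}
3H^2=\sigma^2+\rho+\Lambda,\qquad\dot\gamma=2\gamma\boldsymbol\sigma,\qquad \frac d{dt}(a^3\boldsymbol\sigma)=a^3\Pi ,
\end{equation}
and they imply
\begin{equation}\label{gen2}
(\sigma^2+\rho)'=-6\sigma^2-3(\rho+p).
\end{equation}
Let $m_*=c_d+\sum_nm_n\int f_n\,d^3q$ be the comoving rest mass.

\begin{theorem}\label{T4}
Consider any initially expanding solution of (\ref{gen}).
\begin{itemize}
\item[(a)] Suppose $m_*=\Lambda=0$ and $f=\sum_nf_n$ has positive integral. Then $\Sigma\to0$ and $\gamma$ tends to the unique minimum of $U(\gamma)=a^4\rho$. There the anisotropic stresses of the particles and the field cancel exactly.
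\item[(b)] Suppose $m_*>0$. Then $\gamma$ converges, $\Sigma$ and $\Omega$ are $O(a^{-1})$, and $3H^2=\Lambda+m_*a^{-3}+O(a^{-4})$. Here the constants depend on the data.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases $\rho>0$, so $H$ stays positive and $\Sigma\le1$. By (\ref{gen2}) $H$ decreases, so $\sigma$ is bounded. From $\dot\gamma=2\gamma\boldsymbol\sigma$,
\begin{equation}\label{gam}
\|\gamma\|+\|\gamma^{-1}\|\le C\exp\Big(C\int_0^N\Sigma\,dn\Big).
\end{equation}
Hence the solution exists for all $N\ge0$.

(a) Any two unimodular metrics are joined by a curve $\gamma e^{2uw}$, with $w$ trace-free and $\gamma$-symmetric. In a $\gamma$-orthonormal eigenbasis of $w$,
\[
U=c_r+\frac12\sum_j(b^j)^2e^{2uw_j}+\int f\,\Big(\sum_jq_j^2e^{-2uw_j}\Big)^{1/2}d^3q .
\]
Thus $dU/du=-a^4\operatorname{tr}(\Pi w)$, and the critical points of $U$ are the metrics with $\Pi=0$. Call the square root $E$. Then $\partial_u^2E=E\,(2\langle w^2\rangle-\langle w\rangle^2)$, where the averages have weights $q_j^2e^{-2uw_j}/E^2$. For $w\ne0$ this is positive for almost every $q$. So $U$ is strictly convex along these curves and has at most one critical point.

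Also $U\ge\|\gamma^{-1}\|^{1/2}\min_{|\hat e|=1}\int f\,|q\cdot\hat e|\,d^3q$, and this minimum is positive. Since $\det\gamma=1$, the sublevel sets of $U$ are compact, and $U$ has a minimum $\gamma_*$.

Put $v=a^2\boldsymbol\sigma$ and $\mathcal M=3a^4H^2=\frac12\operatorname{tr}v^2+U$. Since $a^4\Pi$ depends only on $\gamma$, (\ref{gen}) becomes the autonomous system
\[
\gamma'=2\sqrt{3/\mathcal M}\;\gamma v,\qquad v'=-v+\sqrt{3/\mathcal M}\;a^4\Pi .
\]
By (\ref{gen2}) with $p=\rho/3$, we have $\mathcal M'=-\operatorname{tr}v^2\le0$, so the orbit stays in a compact set. By LaSalle's invariance principle its limit set is an invariant subset of $\{v=0\}$. Invariance forces $\Pi=0$, so the limit set is the point $(\gamma_*,0)$.

(b) We have $p\ge0$ and $3H^2\ge m_*a^{-3}$. So (\ref{gen2}) gives
\[
\big[a^3(\sigma^2+\rho)\big]'=-3a^3(\sigma^2+p)\le-3m_*\Sigma^2 ,
\]
and $\int_0^\infty\Sigma^2\,dn<\infty$. By the Cauchy--Schwarz inequality, the right-hand side of (\ref{gam}) is at most $Ce^{C\sqrt N}$. The stress of each particle is bounded by its momentum, so $\rho_B+|\Pi|\le Ca^{-4}e^{C\sqrt N}$. The last equation in (\ref{gen}) then gives
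\[
(a^3\sigma)'\le Ca^3|\Pi|/H\le Ca^{1/2}e^{C\sqrt N},\qquad\text{so}\qquad \Sigma\le Ca^{-1}e^{C\sqrt N}.
\]
Thus $\Sigma$ is integrable and $\gamma$ converges to a unimodular metric. Repeating the estimates with (\ref{gam}) bounded removes the factor $e^{C\sqrt N}$, which gives the rates for $\Sigma$ and $\Omega$. Finally $\sigma^2=O(a^{-5})$ and $\rho-m_*a^{-3}=O(a^{-4})$, which gives the expansion of $3H^2$. \qed
\end{proof}

For neutrinos that were isotropic at decoupling, the limit in (a) is the unique root $b=\beta_\infty-\beta_d$ of $\mu_d\,dR/db=4r_de^{-4b}$. Since $R=1+\frac85b^2+O(b^3)$, a weak field gives $3b\simeq\frac{15}4\rho_B/\rho_\nu$, which is the linear result of \cite{ADFV}. Part (a) with no field or fluid extends the isotropisation of \cite{LNT} to all data, although we do not derive a rate in this case. Part (b) extends that of \cite{LN} to all data, with the same overall decay rates for the shear and the field. It also proves the approach to a $\Lambda$CDM model anticipated in \cite{DPPS}.

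\section{Conclusions}\label{concl}

The near FLRW evolution of the magnetised cosmic mixture does not require a weak initial field. The shear produced by the field limits the magnetic density parameter to about $1/(8N)$, and the initial strength enters the time needed for isotropisation only through a delay of about $\frac12\ln r_i$ e-folds. The surviving field follows the three-term law (\ref{law}). Its leading expression is invariant under $r_i\to2^{-16/3}/r_i$, so a given weak relic field can descend from either a weak or a very strong initial field. Landau quantisation and vacuum polarisation enter only through the small explicit factors in (\ref{two}).

Theorems \ref{T1}--\ref{T3} assume zero initial shear, infinite conductivity and the one-loop equation of state. Theorems \ref{T1} and \ref{T2} neglect viscosity, and Theorem \ref{T3} takes the relaxation rate to be independent of energy. All our results concern exactly homogeneous fields and say nothing about fields tangled inside the horizon. Whether a magnetogenesis mechanism can produce the values of $r_i$ needed for the third regime is a separate question.

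\appendix
\section{The magnetised pair gas}\label{appA}

We prove Lemma \ref{L1} using the standard proper time representation (cf.\ \cite{Schwinger,EPS}). With $\mathsf q=e^{-1/(4uT^2)}$, Jacobi's product formula gives
\[
\vartheta:=\sum_{n\in\mathbb Z}(-1)^n\mathsf q^{n^2}=\prod_{n\ge1}(1-\mathsf q^{2n})(1-\mathsf q^{2n-1})^2 .
\]
So $0<\vartheta<1$ and $\vartheta$ decreases with $T$. The alternating series gives $1-\vartheta\le2\mathsf q$. Similarly
\[
k(\xi):=\frac{3(\xi\coth \xi-1)}{\xi^2}=\sum_{n\ge1}\frac6{\xi^2+\pi^2n^2}
\]
lies in $(0,1]$, decreases with $\xi$, and satisfies $1-k\le\xi^2/15$.

Expanding the logarithm and using $e^{-\chi E}=\frac{\chi}{2\sqrt\pi}\int_0^\infty u^{-3/2}e^{-uE^2-\chi^2/(4u)}du$, we find
\[
T\ln\big(1+e^{-E/T}\big)=\frac1{4\sqrt\pi}\int_0^\infty u^{-3/2}e^{-uE^2}(1-\vartheta)\,du .
\]
In (\ref{free}) the integral over $p_z$ now gives $\sqrt{\pi/u}$, and the sum over $l$ gives $\coth\xi$. The thermal term is therefore
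\[
-\frac1{8\pi^2}\int_0^\infty\frac{du}{u^3}\,e^{-m^2u}\,(1-\vartheta)\,\xi\coth\xi .
\]
Subtracting its value at $B=0$ and adding (\ref{vac}) gives $-\psi\rho_B$, with
\begin{equation}\label{psiint}
\psi=\frac\kappa2\int_0^\infty\frac{du}u\,e^{-m^2u}\,\big(1-\vartheta\,k(eBu)\big).
\end{equation}
The first three inequalities in (\ref{psi}) follow at once. Since $\psi$ depends only on $T/m$ and $eB/m^2$,
\[
(T\partial_T+2B\partial_B)\psi=-m\,\partial_m\psi=\kappa\int_0^\infty m^2e^{-m^2u}(1-\vartheta k)\,du\le\kappa .
\]
At $T=m$ and $eB=m^2$, the inequality $1-\vartheta k\le2\mathsf q+\xi^2/15$ gives
\[
\psi\le\frac\kappa2\Big(4K_0(1)+\frac1{15}\Big)<0.9\,\kappa ,
\]
where $K_0$ is the modified Bessel function and $K_0(1)<0.422$. Integrating the last inequality of (\ref{psi}) along $(T,eB)=(\ell m,\ell^2m^2)$ and using monotonicity, we get $\psi\le\kappa(0.9+\ln\ell)$ in the stated range. Finally $1-h=\psi+\frac12B\partial_B\psi$ lies between $\psi$ and $\psi+\kappa/4$. This proves (\ref{eps}).

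\section{The function $\Phi$}\label{appB}

We prove Lemma \ref{L3}. The bracket in (\ref{Phi}) vanishes at $\Sigma=1$, so $\Phi$ is smooth on $[0,1]$, and $\Phi(0)=4^{8/3}-1=K-1$. Write $\Phi=\Phi_1-\Phi_2$, with
\[
\Phi_1=\frac{(1+\Sigma)^{1/3}(4-2\Sigma)^{8/3}}{1-\Sigma},\qquad\Phi_2=\frac{(1+\Sigma)^3}{1-\Sigma}.
\]
Logarithmic differentiation gives $A\,\partial_\Sigma\Phi_1=2\Sigma^2\Phi_1$ and $A\,\partial_\Sigma\Phi_2=2(2-\Sigma)^2\Phi_2$. These imply the equation in (\ref{Phieq}), and setting $\Sigma=1$ in it gives $\Phi(1)=32$.

Differentiating that equation and eliminating $\Phi$ yields
\[
\mathcal LQ=16+24\Sigma-8\Sigma^3,\qquad\text{where}\quad \mathcal Ly:=(4-\Sigma+\Sigma^3)\,y-\Sigma A\,\partial_\Sigma y .
\]
The coefficient $\Sigma A$ vanishes at both ends of $[0,1]$. So $\Sigma A\,\partial_\Sigma y=0$ wherever a smooth function $y$ attains its minimum on $[0,1]$, and $\mathcal Ly\ge0$ implies $y\ge0$. Direct calculation gives
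\[
\mathcal L(Q-4)=28\Sigma-12\Sigma^3\ge0,\qquad \mathcal L(4+14\Sigma-Q)=40\Sigma^3\ge0 .
\]
Hence $4\le Q\le4+14\Sigma$, and in particular $\Phi$ is decreasing.

\end{document}
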